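\documentclass{article}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{exm}{Example}
\newtheorem{rem}{Remark}
\newenvironment{proof}{\par\noindent{\it Proof.}\ }{\hfill$\square$\par\medskip}

\title{Genus Distributions of Cayley Graphs: Failure of Log-Concavity at Every Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
We estimate the number of embeddings of given genus for some Cayley graphs of the groups $SL_2(2^r)$. Gross, Robbins and Tucker (1989) conjectured that the genus distribution of every graph is log-concave. Mohar (2024) found $4$-connected counterexamples, which left open whether higher connectivity restores the property. We show that it does not. For every $d\geq 3$ we construct $d$-regular $d$-connected Cayley graphs of arbitrarily large girth for which log-concavity fails by an exponential factor over a linear number of genera. The same graphs are counterexamples for the Euler genus and for the crosscap number.

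\section{Introduction}
\label{secintro}

Let $G$ be a connected simple graph with $n$ vertices. A {\it rotation system} assigns to every vertex a cyclic order of its edges and describes an embedding of $G$ in an oriented surface. A {\it scheme} is a rotation system together with a sign on every edge and describes an embedding in a surface that may be non-orientable. For an integer $f$, let $P^+(f)$ be the proportion of rotation systems with $f$ faces, $P^\pm(f)$ the proportion of schemes with $f$ faces, and $P^-(f)$ the proportion of schemes that have $f$ faces and are non-orientable. By Euler's formula these three sequences are, up to a constant factor and a change of index, the {\it genus}, {\it Euler genus} and {\it crosscap number distributions} of $G$. When we deal with $P^+$, it is understood that $f\equiv |E(G)|-n \pmod 2$.

A sequence $(N_j)$ is {\it log-concave} if $N_j^2\geq N_{j-1}N_{j+1}$ for all $j$. We exhibit graphs for which the logarithms of the three distributions follow a strictly convex parabola instead.

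\begin{thm}[Main result]
\label{thmmain}
Let $d\geq 3$ and $k\geq 1$ be integers and let $0<\varepsilon<1/2$. There are an integer $L\geq k$ and infinitely many simple Cayley graphs $G$, all $d$-regular, $d$-connected and of girth $L$, with the following property. If $P$ is one of $P^+$, $P^\pm$, $P^-$ and $\alpha=Lf/(2n)$ lies in $[\varepsilon,1-\varepsilon]$, then
\begin{align}
\label{eqmain}
\left|\frac1n\log P(f)-\varphi(\alpha)\right|\leq\varepsilon,
\qquad\mbox{where}\quad
\varphi(\alpha)=\alpha^2\log\theta-2\alpha\log(d-1).
\end{align}
Here $\theta=(d-1)/(d-2)$, except that $\theta=\sqrt2$ for $P^\pm$ and $P^-$ when $d=3$.
\end{thm}

Since $\theta>1$, the function $\varphi$ is strictly convex. This has the following consequences.

\begin{thm}[Corollary]
\label{thmcor}
Take $\varepsilon=1/(100d)$ in Theorem \ref{thmmain} and let $G$ be a sufficiently large graph of the resulting family. Let $(N_j)$ be its genus, Euler genus or crosscap number distribution. There are an integer $h\geq1$ and an interval $J$ of at least $n/(5L)$ integers such that
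\begin{align}
\label{eqcor}
N_{j-h}\,N_{j+h}\;\geq\; e^{n/(25d)}\,N_j^2\;>\;0\qquad(j\in J).
\end{align}
The sequence $(N_j)$ is not log-concave, and the polynomial $\sum_jN_jz^j$ has a nonzero root of argument $O(n^{-1/2})$.
\end{thm}

For fixed $d$ each distribution has $O(n)$ nonzero terms, all at most $e^{O(n)}$. So neither the linear length of $J$ nor the exponential order of the factor in (\ref{eqcor}) can be improved.

\subsection{Background}

Genus distributions were introduced by Gross and Furst \cite{GF}. Their non-orientable counterparts were developed by Chen, Gross and Rieper \cite{CGR} and by Chen and Gross \cite{CG}. Gross, Robbins and Tucker \cite{GRT} obtained the genus distribution of bouquets from Jackson's enumeration of cycles in products of permutations \cite{J}. They proved it log-concave and conjectured that this holds for every graph. Stahl \cite{S} proposed the stronger statement that genus polynomials have only real roots, which Chen and Liu \cite{CL} disproved.

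The original conjecture stood until Mohar \cite{Mo} constructed $4$-connected graphs whose genus distributions have any prescribed number of consecutive strictly log-convex terms. Very recently Chen and Yang \cite{CY} gave $2$-connected outerplanar counterexamples. With graphs of the same kind they refuted Mohar's conjecture that no root of a genus polynomial has positive real part. They ask which classes of graphs contain infinitely many counterexamples to log-concavity, and what part vertex and edge connectivity play. To our knowledge the literature contains no $5$-connected counterexample and no vertex-transitive one. Theorem \ref{thmcor} shows that log-concavity and the half-plane property both fail under any lower bounds on connectivity and girth, even among Cayley graphs.

Our graphs carry a family of cycles, two through each vertex, which account for all but a small number of the faces of any embedding. Two such cycles that meet are more likely to be faces together than if they were independent. When their intersection graph is an expander, the set of facial cycles behaves like a mean-field lattice gas with attraction. That such systems have non-concave entropy is familiar from statistical mechanics; see \cite{HJP} for phase coexistence on expanders. Computing the probability that a walk is a face one vertex at a time is standard in the study of random embeddings \cite{CM,U}. The expanders are those of Morgenstern \cite{Mor}. A cyclic symmetry of the generators of Ramanujan graphs, like the one we need, was used by Kaufman and Lubotzky \cite{KL} to build codes.

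Section \ref{secing} collects the tools and Section \ref{seccons} defines the graphs. Theorem \ref{thmmain} is proved in Section \ref{secproof} and Theorem \ref{thmcor} in Section \ref{secconj}.

\section{Embeddings, Ramanujan graphs and reduced words}
\label{secing}

\subsection{Embeddings}

We refer to \cite{MT} for the facts in this subsection. Let $G$ be simple and connected with all degrees at least $3$. We write a scheme as $(\rho,\lambda)$, where $\rho_v$ is a cyclic permutation of the edges at $v$ and $\lambda(e)=\pm1$. Rotation systems are the schemes with $\lambda\equiv1$.

A {\it corner} at $v$ is a pair of edges that are consecutive in $\rho_v$. Since $v$ has degree at least $3$, two edges form at most one corner at $v$. Every corner belongs to exactly one face. Facial walks are closed and non-backtracking, and their lengths add up to $2|E(G)|$.

A path $v_0e_1v_1\ldots e_rv_r$ is part of a facial walk if and only if there are signs $\eta_1,\ldots,\eta_{r-1}$ such that
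\begin{align}
\label{eqface}
\rho_{v_i}^{\eta_i}(e_i)=e_{i+1}\quad(1\leq i<r),
\qquad
\lambda(e_i)=\eta_{i-1}\eta_i\quad(1<i<r).
\end{align}
The signs $\eta_i$, when they exist, are determined by $\rho$. If these conditions hold at all the vertices and edges of a cycle, then the cycle bounds a face. For a rotation system all the $\eta_i$ are equal, so (\ref{eqface}) says that one of the two directions of the path follows $\rho$.

\begin{lem}
\label{lemmove}
(i) Moving one end of an edge within its rotation, or changing the sign of one edge, alters the number of faces by at most $2$.\\
(ii) In a scheme with at least two faces, some change of a single sign lowers the number of faces by exactly $1$.
\end{lem}

\begin{proof}
The two ribbon graphs in (i) coincide once the edge is deleted, and deleting an edge changes the number of boundary components by at most $1$. For (ii), the dual graph is connected, so some edge lies on two distinct faces. Changing its sign merges them.
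\end{proof}

\begin{rem}
\label{remor}
A scheme is orientable exactly when its negative edges form a cut, possibly empty. This happens for $2^{n-1}$ sign functions. For each of them, reversing the rotations on one side of the cut is a bijection with rotation systems that preserves the number of faces. Hence
\begin{align}
\label{eqor}
P^-(f)=P^\pm(f)-2^{\,n-1-|E(G)|}P^+(f),
\end{align}
where $P^+(f)=0$ if $f$ has the wrong parity.
\end{rem}

\subsection{Ramanujan graphs}

Let $q\geq4$ be a power of $2$ and put $\ell=q+1$. Let $\nu$ be even, let $\xi$ generate the field $\mathbb F_{q^\nu}$ over $\mathbb F_q$, and let $\omega\in\mathbb F_{q^2}$ have multiplicative order $\ell$. The group $H=PGL_2(q^\nu)\cong SL_2(q^\nu)$ is simple, and we denote its order by $n$. It contains the involutions
\[
\gamma_i=\begin{pmatrix}1&\omega^i\\ \omega^{-i}\xi&1\end{pmatrix},\qquad 0\leq i<\ell .
\]

\begin{prop}[{\cite[Theorem 5.13]{Mor}}]
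\label{propmor}
The Cayley graph $X$ of $H$ with respect to $\gamma_0,\ldots,\gamma_{\ell-1}$ is a connected non-bipartite $\ell$-regular Ramanujan graph. In particular its adjacency operator has norm at most $2\sqrt q$ on the functions of mean zero. For fixed $q$, the girth of $X$ tends to infinity with $\nu$.
\end{prop}

In \cite{Mor} the entries $\omega^i$ and $\omega^{-i}$ appear as the elements of $\mathbb F_{q^2}$ of norm one and their conjugates, written in a basis over $\mathbb F_q$.

Let $\Gamma=\langle a,b\mid a^\ell=b^2=1\rangle$ and define a homomorphism $\pi:\Gamma\to H$ by $\pi(a)=\mathrm{diag}(\omega,1)$ and $\pi(b)=\gamma_0$. Matrix multiplication gives
\begin{align}
\label{eqconj}
\pi(a^iba^{-i})=\gamma_i,
\end{align}
so $\pi$ is onto.

\begin{lem}
\label{lemres}
For fixed $q$ and fixed $g\neq1$ in $\Gamma$, we have $\pi(g)\neq1$ for all large $\nu$.
\end{lem}

\begin{proof}
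An element of finite order is conjugate to $b$ or to a power of $a$, and then the claim is clear. Otherwise $g^\ell$ is a nontrivial element of the normal closure of $b$. It is therefore a nonempty product of involutions $a^iba^{-i}$ in which consecutive factors differ. By (\ref{eqconj}) this product traces a non-backtracking walk in $X$. The walk is not closed once the girth exceeds its length, so $\pi(g)^\ell\neq1$.
\end{proof}

\subsection{Reduced words}

Every element of $\Gamma$ has a unique {\it reduced form}, an alternating product of {\it syllables} $b$ and $a^r\neq1$. Fix $d\geq3$ and put
\[
L=2\ell\ \mbox{ if } d=3,\qquad L=\ell\ \mbox{ if } d\geq4,\qquad R=L^2,\qquad M=3R .
\]

\begin{defn}[Alphabet]
For $d=3$ let $c=ab$ and $\Sigma=\{b,c,c^{-1}\}$. For $d\geq4$ let $c=bab$ and $\Sigma=\{a,a^{-1},c,c^{-1},t_1,\ldots,t_{d-4}\}$, where
\[
t_j=w_j\,b\,w_j^{-1},\qquad w_j=(ba)^{jM}\,(ba^{-1})\,(ba)^{(d-j)M}.
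\]
A word over $\Sigma$ is {\em non-backtracking} if no letter is followed by its inverse. The letters $b$ and $t_j$ are their own inverses.
\end{defn}

\begin{lem}
\label{lemword}
Let $W$ be a nonempty non-backtracking word of length at most $R$ that equals $1$ in $\Gamma$. If $d=3$, then $W$ contains the factor $c(bc)^{\ell-1}$ or its inverse. If $d\geq4$, then $W$ contains one of the factors $a^{\pm\ell}$, $c^{\pm\ell}$.
\end{lem}

\begin{proof}
We assume that $W$ has no such factor and show that $W\neq1$.

Let $d=3$. The case $W=b$ is clear. Otherwise group the letters $c^{\pm1}$ into maximal blocks
\[
c(bc)^{r-1}=a^rb\qquad\mbox{and}\qquad c^{-1}(bc^{-1})^{r-1}=ba^{-r},
\]
where $1\leq r<\ell$ by assumption. Consecutive blocks of the same sign are adjacent, by maximality. Consecutive blocks of opposite signs are separated by one letter $b$. In all four cases a single $b$ remains between the two powers of $a$. So the reduced form of $W$ is nonempty.

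Let $d\geq4$. We first prove the following claim. {\it If $u\in\Gamma$ has at most $M$ syllables, and $u\neq1$ or $i\neq j$, then the reduced form of $w_i^{-1}uw_j$ begins with $a^{-1}$ and ends with $a$.}

The word $w_j$ has $2dM+2$ syllables and ends with $a$. Its only syllable $a^{-1}$ is in position $2jM+2$. In the reduced form of $uw_j$, the syllables of $w_j$ after the first $M$ survive, and their positions are shifted by some $\Delta$ with $|\Delta|\leq M$. If $i\neq j$ or $\Delta\neq0$, then $w_i$ and $uw_j$ differ in position $2jM+2+\Delta$. If $i=j$ and $\Delta=0$, they differ in one of the first $M$ positions, because $u\neq1$. As $j\leq d-4$, in both cases the first difference occurs strictly before the last syllable of either word. Cancellation in $w_i^{-1}(uw_j)$ stops there, and the claim follows.

Now write $W=u_0t_{j_1}u_1\cdots t_{j_r}u_r$, where the $u_i$ are words in $a^{\pm1}$ and $c^{\pm1}$. Since $c^s=ba^sb$ and all runs are shorter than $\ell$, every nonempty $u_i$ is nontrivial in $\Gamma$. This settles the case $r=0$. For $r\geq1$ the element $W$ is conjugate to $by_1by_2\cdots by_r$, where
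\[
y_i=w_{j_i}^{-1}u_iw_{j_{i+1}}\quad(i<r),\qquad y_r=w_{j_r}^{-1}u_ru_0w_{j_1}.
\]
The elements $u_i$ and $u_ru_0$ have at most $3R=M$ syllables. If $i<r$ and $j_i=j_{i+1}$, then $u_i$ is nonempty because $W$ is non-backtracking. So the claim applies to $y_1,\ldots,y_{r-1}$, and it applies to $y_r$ unless $y_r=1$. Either way $by_1\cdots by_r$ is a nonempty reduced word.
\end{proof}

\section{Construction of the Cayley graphs}
\label{seccons}

From now on we write $a$, $b$, $c$, $t_j$ also for their images in $H$. By Lemma \ref{lemres} we may take $\nu$ so large that every word over $\Sigma$ of length at most $R$ which is nontrivial in $\Gamma$ remains nontrivial in $H$.

\begin{defn}[The graph and its polygons]
Let $G$ be the graph on $H$ that joins $v$ to $vx$ for every $x\in\Sigma$. A {\em polygon} is the closed walk obtained by reading, from any vertex, the word $(cb)^\ell$ if $d=3$, and the word $a^\ell$ or $c^\ell$ if $d\geq4$. Polygons are taken up to the choice of a starting point, and are directed as they are read.
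\end{defn}

\begin{lem}
\label{lemgraph}
(i) The graph $G$ is simple, $d$-regular, $d$-connected and of girth $L$.\\
(ii) The polygons are cycles of length $L$, and every vertex lies on exactly two of them. Their number is $m=2n/L$.\\
(iii) Every nonempty closed non-backtracking walk of length at most $R$ contains a path obtained from a polygon by deleting one edge.
\end{lem}

\begin{proof}
Lemma \ref{lemword}, applied to words of length $1$ and $2$, shows that the $d$ letters have distinct nontrivial images. So $G$ is simple and $d$-regular.

For $d\geq4$ the polygons are the cycles on the left cosets of $\langle a\rangle$ and of $\langle c\rangle$, which gives (ii). Let $d=3$, so that $cb=a$. A repeated vertex on a polygon would give a closed non-backtracking walk of length at most $\ell$, which Lemma \ref{lemword} excludes. The polygon read from $v$ depends only on $v\langle a\rangle$ and alternates between the sets $v\langle a\rangle$ and $v\langle a\rangle b$. So $v$ lies on exactly two polygons. The one attached to $v\langle a\rangle$ uses the edges labelled $b$ and $c$ at $v$, and the one attached to $vb\langle a\rangle$ uses those labelled $c^{-1}$ and $b$. This proves (ii).

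Part (iii) follows from Lemma \ref{lemword}, and it shows that the girth is $L$.

For $d=3$ the set $\Sigma$ generates $H$. For $d\geq4$ the subgroup $\langle a,c\rangle$ is nontrivial and normalized by $a$ and $b$, so it equals the simple group $H$. Thus $G$ is connected. By a theorem of Mader \cite{Ma}, a finite connected vertex-transitive graph with no subgraph $K_4$ has connectivity equal to its degree.
\end{proof}

\begin{rem}
\label{remshare}
For $d\geq4$ the polygons are edge-disjoint. For $d=3$ an edge labelled $c^{\pm1}$ lies on one polygon, and an edge labelled $b$ lies on the two polygons through its ends.
\end{rem}

Given a set $S$ of polygons, let $D(S)$ be the number of vertices whose two polygons both belong to $S$.

\begin{lem}
\label{lemexp}
Let $0\leq s\leq m$ and $\sigma=s/m$. Every set $S$ of $s$ polygons satisfies $D(S)\leq n(\sigma^2+\ell^{-1/2})$. Some such set satisfies $D(S)\geq n\sigma^2-L$.
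\end{lem}

\begin{proof}
For $d=3$, let $\chi(v)=\chi'(v)$ indicate that the polygon attached to $v\langle a\rangle$ is in $S$. For $d\geq4$, let $\chi(v)$ indicate that the polygon on $v\langle a\rangle$ is in $S$, and let $\chi'(v)$ indicate that the polygon on $vb\langle c\rangle=v\langle a\rangle b$ is in $S$. In both cases $D(S)=\sum_v\chi(v)\chi'(vb)$, and the means $\sigma_1,\sigma_2$ of $\chi,\chi'$ add up to $2\sigma$.

Both functions are invariant under right multiplication by $a$. By (\ref{eqconj}), for every $i$,
\[
\sum_v\chi(v)\chi'(v\gamma_i)=\sum_v\chi(va^i)\chi'(va^ib)=D(S).
\]
So $D(S)=\langle\chi,A\chi'\rangle/\ell$, where $A$ is the adjacency operator of $X$. We split off the means as in \cite{AC}. A centred indicator has squared norm at most $n/4$, so Proposition \ref{propmor} gives
\[
D(S)\leq n\sigma_1\sigma_2+\frac{2\sqrt q}{\ell}\cdot\frac n4\leq n(\sigma^2+\ell^{-1/2}).
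\]
Finally, the average of $D(S)$ over all sets of size $s$ is $n\frac{s(s-1)}{m(m-1)}\geq n\sigma^2-n/m$, and $n/m=L/2$.
\end{proof}

\begin{defn}[Almost facial polygons]
A polygon is {\em almost facial} in a scheme if, after one of its edges is deleted, the remaining path is part of a facial walk.
\end{defn}

\begin{lem}
\label{lemfaces}
A scheme with $F$ faces has at least $F-dn/R$ almost facial polygons.
\end{lem}

\begin{proof}
At most $dn/R$ faces are longer than $R$. By Lemma \ref{lemgraph}(iii), each other face makes some polygon almost facial. Suppose two faces do so for the same polygon. The two paths have $L-2$ inner vertices each and $L\geq5$, so they have a common inner vertex. The corner of the polygon at that vertex belongs to both faces, which are therefore equal.
\end{proof}

We consider two probability spaces, the uniform rotation system and the uniform scheme. In each of them $\theta$ has the value given in Theorem \ref{thmmain}. In all cases
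\begin{align}
\label{eqtheta}
1/d\leq\log\theta\leq\log2\leq\log(d-1).
\end{align}
Let $\mathcal F(S)$ be the event that the conditions (\ref{eqface}) hold all around every polygon of $S$. For rotation systems we also require that each polygon follows $\rho$ in its own direction. On $\mathcal F(S)$ all the polygons of $S$ are faces. Let $\mathcal A(S)$ be the event that all of them are almost facial.

\begin{prop}
\label{propweight}
Put $w(S)=(d-1)^{-L|S|}\,\theta^{D(S)}$. In both spaces,
\[
\Pr(\mathcal F(S))=w(S),\qquad \Pr(\mathcal A(S))\leq(2Ld^2)^{|S|}\,w(S).
\]
\end{prop}

\begin{proof}
Let $j_v\in\{0,1,2\}$ be the number of polygons of $S$ through $v$, so that $\sum_vj_v=L|S|$.

{\it Rotation systems.} We name the edges at $v$ by their labels. The two polygons through $v$ ask for the successions $c^{-1}\mapsto b$ and $b\mapsto c$ in $\rho_v$ if $d=3$, and for $a^{-1}\mapsto a$ and $c^{-1}\mapsto c$ if $d\geq4$. Exactly $(d-1-j)!$ cyclic orders contain $j$ given ones of these successions. The corresponding probabilities are
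\[
p_0=1,\qquad p_1=\frac1{d-1},\qquad p_2=\frac1{(d-1)(d-2)}=\frac{\theta}{(d-1)^2}.
\]
The rotations are independent, so $\Pr(\mathcal F(S))=\prod_vp_{j_v}=w(S)$.

For $\mathcal A(S)$, choose the deleted edge and the direction of each polygon, in $(2L)^{|S|}$ ways. This prescribes $j'_v\leq j_v$ distinct successions at $v$, with $\sum_v(j_v-j_v')=2|S|$. They hold with probability $p_{j'_v}$ or $0$. Since $p_{j-1}/p_j\leq d-1$, each choice has probability at most $(d-1)^{2|S|}w(S)$.

{\it Schemes.} Let $p'_j$ be the probability that each of $j$ given polygons through $v$ uses a corner at $v$. Then $p'_j=2^jp_j$ for $d\geq4$, and $p'_j=1$ for $d=3$. When $\rho$ has all the required corners, (\ref{eqface}) prescribes a sign on each edge of each polygon of $S$.

These prescriptions never conflict. For $d\geq4$ this follows from Remark \ref{remshare}. For $d=3$, the rotation at $v$ is $(c^{-1}\,b\,c)$ or its inverse, so the two directed polygons through $v$ have the same sign $\eta$ there. They therefore prescribe the same sign on a common edge.

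If $e(S)$ is the number of edges in the union of the polygons of $S$, we obtain
\[
\Pr(\mathcal F(S))=2^{-e(S)}\prod_vp'_{j_v}.
\]
By Remark \ref{remshare}, $e(S)=L|S|$ for $d\geq4$ and $e(S)=L|S|-D(S)/2$ for $d=3$. In both cases the right-hand side is $w(S)$.

For $\mathcal A(S)$, choose the deleted edges in $L^{|S|}$ ways. Each polygon loses its conditions at two vertices and on three edges. Since $p'_{j-1}/p'_j\leq(d-1)/2$, each choice has probability at most $\left(8\,((d-1)/2)^2\right)^{|S|}w(S)\leq(2d^2)^{|S|}w(S)$.
\end{proof}

\begin{exm}
Take $d=3$ and a uniform rotation system. One polygon follows $\rho$ with probability $2^{-L}$. All $m$ polygons do so with probability $2^{-Lm}2^n=2^{-n}$, whereas independent events would give $2^{-2n}$.
\end{exm}

\section{Proof of the main estimate}
\label{secproof}

Given $d$, $k$ and $\varepsilon$, put
\[
\varepsilon'=\frac{\varepsilon}{10},\qquad
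\tau=\frac{\varepsilon'}{4\log(2^dd!)},\qquad
\kappa=\frac{2\log(4Ld^2)+d\log d}{L}+\frac1{\sqrt\ell}.
\]
Fix $q$ so large that $L\geq k$ and $\kappa<\tau^2/d$. In particular $\kappa<\varepsilon'$. We then let $\nu$, and with it $n$, tend to infinity. All estimates are uniform in $f$. Lemma \ref{lemgraph} gives the structural part of Theorem \ref{thmmain}, so it remains to prove (\ref{eqmain}).

The next two subsections apply to both probability spaces. We write $F$ for the number of faces and $\alpha=f/m=Lf/(2n)$. By (\ref{eqtheta}), the function $\varphi$ is decreasing on $[0,1]$ and $|\varphi'|\leq2\log d$ there.

\subsection{Upper bound}

Let $0\leq f\leq m$. Put $s=\max(0,\lceil f-dn/R\rceil)$ and $\sigma=s/m$. Since $R=L^2$, we have $\alpha-d/(2L)\leq\sigma\leq\alpha$.

If $F\geq f$, then by Lemma \ref{lemfaces} the event $\mathcal A(S)$ occurs for some set $S$ of size $s$. There are at most $2^m$ such sets, and $Ls=2\sigma n$. Proposition \ref{propweight} and Lemma \ref{lemexp} give
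\[
\Pr(F\geq f)\leq(4Ld^2)^m\,(d-1)^{-2\sigma n}\,\theta^{\,n(\sigma^2+\ell^{-1/2})}.
\]
Using $\varphi(\sigma)\leq\varphi(\alpha)+(d\log d)/L$ and $\log\theta\leq1$, we conclude that
\begin{align}
\label{equp}
\Pr(F\geq f)\leq e^{\,n(\varphi(\alpha)+\kappa)}.
\end{align}

\subsection{Lower bound}

Let $\varepsilon\leq\alpha\leq1-\varepsilon$. We first find many embeddings with slightly fewer than $f$ faces. Then we correct the count by an interpolation argument in the manner of Duke \cite{D}.

Put $s=f-\lceil\tau m\rceil\geq0$ and $\sigma=s/m$. By Lemma \ref{lemexp} there is a set $S$ of $s$ polygons with
\[
w(S)\geq2^{-L}e^{\,n\varphi(\sigma)}.
\]
By (\ref{eqtheta}) and $\alpha\leq1$,
\begin{align*}
\varphi(\sigma)-\varphi(\alpha)&=(\alpha-\sigma)\big(2\log(d-1)-(\alpha+\sigma)\log\theta\big)\\
&\geq(\alpha-\sigma)^2\log\theta\;\geq\;\tau^2/d\;>\;\kappa .
\end{align*}
So (\ref{equp}) gives $\Pr(F\geq f)\leq w(S)/2$ for large $n$. The event $\mathcal D=\mathcal F(S)\cap\{F<f\}$ therefore satisfies
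\begin{align}
\label{eqD}
\Pr(\mathcal D)\geq w(S)/2\geq2^{-L-1}e^{\,n\varphi(\alpha)}.
\end{align}

Fix a set $S'\supseteq S$ of $f$ polygons, and let $U$ be the set of vertices on the polygons of $S'\setminus S$. Then $|U|\leq2\tau n+L$.

Take $\Pi\in\mathcal D$. At each vertex of $U$, replace the rotation by one that contains the successions of both polygons through that vertex. In the case of schemes, also give every edge of a polygon of $S'$ the sign that (\ref{eqface}) now prescribes. We saw in Proposition \ref{propweight} that these prescriptions are consistent. Since $\Pi\in\mathcal F(S)$, they change only edges with an end in $U$. The result $\Pi'$ lies in $\mathcal F(S')$, so it has at least $f$ faces.

We can pass from $\Pi$ to $\Pi'$ by the moves of Lemma \ref{lemmove}(i), altering only rotations at $U$ and signs of edges with an end in $U$. Stop the first time there are at least $f$ faces. There are then $f$ or $f+1$ faces. For rotation systems, parity excludes $f+1$. For schemes with $f+1$ faces, we change one more sign as in Lemma \ref{lemmove}(ii).

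This defines a map from $\mathcal D$ to $\{F=f\}$. To recover $\Pi$ from its image, it suffices to know the last edge changed, if any, and the original rotations and signs at $U$. So the map is at most $dn\,(2^dd!)^{|U|}$-to-one. With (\ref{eqD}) we get
\[
\frac1n\log\Pr(F=f)\geq\varphi(\alpha)-2\tau\log(2^dd!)-o(1)=\varphi(\alpha)-\frac{\varepsilon'}2-o(1).
\]
Together with (\ref{equp}), this proves (\ref{eqmain}) for $P^+$ and $P^\pm$ when $n$ is large, with the smaller error $\varepsilon'$.

\subsection{Non-orientable embeddings}

The estimates just obtained show that the ratio $2^{\,n-1-|E(G)|}P^+(f)/P^\pm(f)$ is at most
\[
e^{\,n(2\varepsilon'-\log2)}\quad(d\geq4),\qquad
e^{\,n\left(2\varepsilon'-\frac12(1-\alpha^2)\log2\right)}\quad(d=3).
\]
Both bounds tend to zero, because $1-\alpha^2\geq\varepsilon=10\varepsilon'$. By (\ref{eqor}), $P^\pm(f)/2\leq P^-(f)\leq P^\pm(f)$ for large $n$. This gives (\ref{eqmain}) for $P^-$ and completes the proof of Theorem \ref{thmmain}.

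\begin{exm}
A cubic graph has $2^n$ rotation systems. For $d=3$, Theorem \ref{thmmain} says that the number of those with $\alpha m$ faces is $2^{(1-\alpha)^2n}$, up to a factor $e^{\pm\varepsilon n}$.
\end{exm}

\section{The main theorem and the log-concavity conjecture}
\label{secconj}

We now prove Theorem \ref{thmcor}. Let $\varepsilon=1/(100d)$ and $r=2\lfloor m/8\rfloor$, so that $m/5\leq r\leq m/4$ for large $n$. If $3m/8\leq f\leq5m/8$, then (\ref{eqmain}) applies throughout $[f-r,f+r]$. With (\ref{eqtheta}) it yields
\[
\frac1n\log\frac{P(f-r)\,P(f+r)}{P(f)^2}\geq2\left(\frac rm\right)^2\log\theta-4\varepsilon\geq\frac2{25d}-\frac1{25d}=\frac1{25d}.
\]
By Euler's formula this is (\ref{eqcor}), with $h=r/2$ for the genus and $h=r$ for the other two distributions. The admissible values of $f$ give an interval $J$ of at least $m/8-1\geq n/(5L)$ indices.

For $j\in J$, all the terms from $N_{j-h}$ to $N_{j+h}$ are positive by (\ref{eqmain}). Log-concavity would then imply $N_j^2\geq N_{j-h}N_{j+h}$, which contradicts (\ref{eqcor}).

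It remains to locate a root of $N(z)=\sum_jN_jz^j$. We use the link between phase coexistence and roots that goes back to Yang and Lee \cite{YL}. For $z>0$, consider the probability distribution $\mu_z(j)=N_jz^j/N(z)$. By (\ref{eqcor}), for every $z>0$ and $j\in J$,
\[
\mu_z(j)^2\leq e^{-n/(25d)}\mu_z(j-h)\,\mu_z(j+h)\leq e^{-n/(25d)}.
\]
So $\mu_z(J)\leq1/3$ for all $z$ once $n$ is large. There are nonzero terms on both sides of $J$. By continuity we can choose $z$ so that the mass to the left of $J$ is exactly $1/3$. The mass to the right is then at least $1/3$, and the variance of $\mu_z$ is at least $|J|^2/9$.

This variance also equals
\[
\left(z\frac{d}{dz}\right)^2\log N(z)=\sum_\zeta\frac{-z\zeta}{(z-\zeta)^2},
\]
where $\zeta$ runs over the nonzero roots with multiplicity. There are at most $dn$ of them. Let $\psi\in(0,\pi]$ be the least absolute value of their arguments. Then $|z-\zeta|^2\geq4z|\zeta|\sin^2(\psi/2)$ for every such root, and therefore
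\[
\frac{n^2}{225L^2}\leq\frac{|J|^2}{9}\leq\frac{dn}{4\sin^2(\psi/2)}.
\]
Hence $\psi=O(n^{-1/2})$, with a constant depending only on $d$ and $L$. This completes the proof of Theorem \ref{thmcor}.

\begin{rem}
The convexity in Theorem \ref{thmmain} holds on the exponential scale. We do not claim that every individual term in the range is log-convex. Since $\varphi$ is decreasing, the theorem also does not contradict Mohar's conjecture \cite{Mo} that every genus distribution is unimodal.
\end{rem}

\end{document}
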